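\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Magnetic Choquard equation without symmetries]{Infinitely many solutions to a magnetic Choquard equation without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
(-\ii\nabla+A(x))^2u+V(x)u=\Big(\frac1{|x|^\alpha}\ast|u|^2\Big)u
\]
in $\R^N$ or in an exterior domain, where $V$ tends to a constant $V_\infty>0$ and $A$ is asymptotic to the potential of a constant, possibly zero, magnetic field. We assume no symmetry, periodicity or monotonicity. We obtain solutions of arbitrarily large energy when $V$ is a well, or a short range barrier, which dominates the decaying part of $A$. In particular, if $A=0$ and $V$ has bounded derivatives, the classical condition $V\le V_\infty$ for the existence of a ground state yields infinitely many solutions. The equation with constant coefficients has infinitely many solutions outside any compact set with nonempty interior. The Palais-Smale condition, which fails, is replaced by a one-sided \L ojasiewicz inequality.
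\end{abstract}
\maketitle

\section{Introduction and statement of results}

We are concerned with the problem
\begin{equation}\label{prob}
\begin{cases}
(-\ii\nabla+A(x))^2u+V(x)u=\big(\frac1{|x|^\alpha}\ast|u|^2\big)u\quad\text{in }\Omega,\\
u=0\ \text{ in }O,\qquad |u|,\ |\nabla u+\ii Au|\in L^2(\R^N).
\end{cases}
\end{equation}
Here $N\ge2$, $0<\alpha<\min\{N,4\}$, and $\Omega=\R^N\smallsetminus O$, where $O$ is compact and possibly empty. The potential $A:\R^N\to\R^N$ is $C^1$, the potential $V:\R^N\to(0,\infty)$ is continuous, and
\[
V(x)\to V_\infty\in(0,\infty),\qquad a(x):=A(x)-A_\infty(x)\to0\qquad\text{as }|x|\to\infty,
\]
where $A_\infty$ is a skew-symmetric linear map, possibly zero.

For $N=3$, $\alpha=1$, $A=0$ and $V=1$ this is the Choquard-Pekar equation. Under the name of Schr\"odinger-Newton equation it describes the stationary states of self-gravitating quantum matter \cite{pe}. Lieb \cite{lieb} proved that its ground state is unique, and Lions \cite{l80} found infinitely many radial solutions. See \cite{mvs} for a survey.

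With external potentials, infinitely many solutions are known when $V$ is periodic \cite{ack} or confining \cite{vx}. For asymptotically constant potentials the multiplicity results rest on symmetries. Cingolani, Clapp and Secchi \cite{ccs} obtained an unbounded sequence of solutions when $A$ and $V$ are compatible with a group all of whose nontrivial orbits are infinite. For finite groups they obtained one solution of each admissible symmetry type, provided $|A|^2+V\le V_\infty-c_0e^{-\kappa|x|}$ near infinity with $\kappa$ in a suitable range. Clapp and Salazar \cite{cs} found a finite number of solutions in exterior domains with finite symmetries. Without symmetries and with $A=0$, a ground state exists if $V\le V_\infty$, by concentration compactness \cite{l84}. Maia, Pellacci and Schiera \cite{mps} found a positive solution for potentials which may approach $V_\infty$ from above.

For the local equation $-\Delta u+Vu=|u|^{p-2}u$ without symmetries, positive solutions were found by Benci and Cerami \cite{bc} and by Bahri and Lions \cite{bl}. Clapp and Weth \cite{cw} obtained finitely many solutions under an exponential condition like the one above. Cerami, Devillanova and Solimini \cite{cds} obtained infinitely many, assuming that the radial derivative of $V$ is positive near infinity, decays more slowly than any exponential, and controls the angular derivatives.

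In this paper we obtain infinitely many solutions to (\ref{prob}) with neither symmetry nor monotonicity. The perturbation may have compact support, or an oscillating tail.

We need some notation. For a bounded function $h\ge0$ set
\[
h^*(y):=\sup_{x\in\R^N}h(x)\,e^{-2\sqrt{V_\infty}\,|x-y|}.
\]
This measures the effect of $h$ on a bound state located at $y$. We split the perturbation into a main part $W$ and a remainder $Z$, in one of two ways:
\begin{align*}
\text{(well)}\quad&W:=(V_\infty-V)^+,&&Z:=|a|+(V-V_\infty)^++\mathbf 1_O,\\
\text{(barrier)}\quad&W:=(V-V_\infty)^+,&&Z:=|a|+(V_\infty-V)^+.
\end{align*}
We call $V$ a \emph{dominant well}, respectively a \emph{dominant barrier}, if $W\not\equiv0$ and the following hold.

\smallskip
\noindent$(H_0)$ Outside some ball, either (a) $W^*\le CW$, or (b) $A_\infty=0$ and $V$ is smooth, with bounded derivatives of every order.

\smallskip
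\noindent$(H_1)$ There exist $C,\delta>0$ such that $Z^*\le C(W^*)^{1+\delta}$ in $\R^N$.

\smallskip
\noindent Our results are the following.

\begin{theorem}\label{thm1}
If $V$ is a dominant well, then problem \emph{(\ref{prob})} has a sequence $(u_k)$ of solutions such that
\begin{equation}\label{unb}
\lim_{k\to\infty}\int_{\R^N}\big(|\nabla u_k+\ii Au_k|^2+|u_k|^2\big)=\infty .
\end{equation}
In fact, every Lusternik-Schnirelmann value \emph{(\ref{ck})} is a critical value.
\end{theorem}

\begin{theorem}\label{thm2}
Assume that $V$ is a dominant barrier and that

\smallskip
\noindent$(H_2)$ $V$ is $C^1$ outside some ball, and $|\nabla V|+|\nabla a|=o(|x|^{-1-\alpha})$ as $|x|\to\infty$.

\smallskip
\noindent Then problem \emph{(\ref{prob})} has a sequence of solutions which satisfies \emph{(\ref{unb})}.
\end{theorem}

If $A=0$ the solutions may be taken real valued, and we have the following special case.

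\begin{corollary}\label{cor}
Let $A=0$ and let $V$ be smooth, with bounded derivatives, outside some ball. Then \emph{(\ref{prob})} has an unbounded sequence of real solutions in each of these cases:

\noindent(i) $\Omega=\R^N$, $V\le V_\infty$ and $V\not\equiv V_\infty$.

\noindent(ii) $V\ge V_\infty$, $|\nabla V|=o(|x|^{-1-\alpha})$, and either $V\not\equiv V_\infty$ or $O$ has nonempty interior.
\end{corollary}

Indeed, $Z=0$ in both cases. If $V\equiv V_\infty$ in (ii), we increase $V$ in the interior of $O$, which does not change the problem. Thus the Choquard equation has infinitely many solutions in the exterior of an obstacle of any size and shape.

Here are some magnetic examples. Let $V$ satisfy $(H_0)$(b) and $V\le V_\infty-c_0e^{-\kappa|x|}$ near infinity, with $\kappa<2\sqrt{V_\infty}$. Then Theorem \ref{thm1} applies for any obstacle and any $A=O(e^{-\kappa'|x|})$ with $\kappa'>\kappa$, however strong the field may be. If $V_\infty-V$ lies between two positive multiples of $|x|^{-m}$ near infinity, $m>0$, then $(H_0)$(a) holds. In this case Theorem \ref{thm1} applies to every constant magnetic field, perturbed by any $a=O(|x|^{-m'})$ with $m'>m$. Reversing the sign of $V-V_\infty$ and adding $(H_2)$ gives examples for Theorem \ref{thm2}.

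We treat only the cubic nonlinearity, because analyticity is essential to our method. We also need the sign contained in $(H_1)$. For instance, a localized magnetic field with constant $V$ is not covered.

The Palais-Smale condition fails at the energy of every nontrivial solution of the limit problem, and at sums of such energies. We do not try to avoid these levels. A piece of a Palais-Smale sequence which drifts to infinity solves the limit problem up to an error $\sigma$ caused by the potentials. By analyticity, its limit energy differs from a critical value by roughly $\sigma^{1+\theta}$, with $\theta>0$. On the other hand, the potential shifts the energy by $\sigma^{1+o(1)}$, with a definite sign. The attraction between different pieces acts like a well. For wells this leads to the inequality
\[
E-c\le C\|\nabla E\|^{1+\theta}\qquad\text{near every level }c,
\]
where $E$ is the constrained energy. Hence a gradient trajectory which stays slightly above $c$ has finite length and cannot escape. For barriers the inequality is reversed. There we prevent splitting by a penalization, and we use the ascending flow.

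Several tools come from earlier work. The finite dimensional reduction behind the gradient inequality is that of Simon \cite{si}, see also \cite{ch}. Minimization away from the bumps goes back to \cite{cr}, our penalization is modelled on \cite{bj}, and the use of local Poho\v zaev identities to exclude escaping bumps follows \cite{cds}. The appendix uses a parameter trick as in \cite{ang}, and differential inequalities in the spirit of \cite{an,fh}.

Section \ref{secvar} contains the variational setting and a localization lemma. In section \ref{secloj} we prove the one-sided inequality for a single escaping bump. Theorems \ref{thm1} and \ref{thm2} are proved in sections \ref{secwell} and \ref{secbar}. Appendix \ref{app} provides a sharp lower bound for arbitrary solutions of the limit problem.

\section{The variational setting}\label{secvar}

After rescaling we assume that $V_\infty=1$. The letter $C$ denotes positive constants independent of $n$, and estimates for sequences are meant for large $n$.

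Set $\nabla_Au:=\nabla u+\ii Au$ and $[u]:=|u|+|\nabla_{A_\infty}u|$. Let $H$ be the real Hilbert space of complex valued functions with $[u]\in L^2(\R^N)$. On it we have the equivalent norms
\[
\|u\|^2:=\int\big(|\nabla_{A_\infty}u|^2+|u|^2\big),\qquad \|u\|_{A,V}^2:=\int\big(|\nabla_Au|^2+V|u|^2\big),
\]
with scalar products $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_{A,V}$. Let $H(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H$. For $|\mu|<1$ let $H_\mu$ be the space with norm $\|u\|_\mu:=\|e^{\mu|x|}u\|$, which is equivalent to $\|e^{\mu|x|}[u]\|_{L^2}$.

Set $q:=4N/(2N-\alpha)$, which is larger than $2$ and subcritical. By the diamagnetic inequality \cite[Theorem 7.21]{ll}, $H\subset L^q$, and $H_\mu$ embeds compactly into $L^2\cap L^q$ if $\mu>0$. We write
\[
\Phi_u:=|x|^{-\alpha}\ast|u|^2,\qquad\D(u):=\int\Phi_u|u|^2 .
\]
The Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{ll} and the Cauchy-Schwarz inequality give
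\begin{equation}\label{hls}
\big\||x|^{-\alpha}\ast h\big\|_{L^{2N/\alpha}}\le C\|h\|_{L^{q/2}},\qquad \tfrac14\big|\D''(u)[\xi,\xi]\big|\le3\int\Phi_u|\xi|^2 .
\end{equation}
The solutions to (\ref{prob}) and to the limit problem are, respectively, the critical points of
\[
J(u):=\tfrac12\|u\|_{A,V}^2-\tfrac14\D(u)\ \text{ on }H(\Omega),\qquad J_\infty(u):=\tfrac12\|u\|^2-\tfrac14\D(u)\ \text{ on }H.
\]
The magnetic translations $(T_yu)(x):=e^{-\ii A_\infty(y)\cdot x}u(x-y)$ preserve $\|\cdot\|$ and $J_\infty$.

We shall work with the functional $E(u):=\|u\|_{A,V}^2$ on the complete smooth manifold
\[
\M:=\{u\in H(\Omega):\D(u)=1\}.
\]
For a bounded function $U\ge0$ set
\[
E_U(u):=E(u)+\int U|u|^2,\qquad J_U(u):=J(u)+\frac12\int U|u|^2.
\]
Given $u\in\M$, let $\hat u:=E_U(u)^{1/2}u$. Then $J_U'(\hat u)$ vanishes on $u$, and it equals $\frac12E_U(u)^{1/2}E_U'(u)$ on the tangent space to $\M$ at $u$. So, as long as $u$ and $U$ remain bounded,
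\begin{equation}\label{hat}
\|J_U'(\hat u)\|\le C\|\nabla E_U(u)\|,\qquad\|\hat u\|_{A,V}^2\le\D(\hat u)=E_U(u)^2=4J_U(\hat u),
\end{equation}
where $\nabla$ is the gradient on $\M$. In particular, a critical value $c$ of $E$ yields a solution $u$ to (\ref{prob}) with $\|u\|_{A,V}=c$.

The next lemma does not use $(H_0)$ or $(H_1)$, so it also applies to the limit problem.

\begin{lemma}\label{loc}
For each $\Lambda>0$ there exists $\tau>0$ with the following property. Let $U_n\ge0$ be uniformly bounded, and let $u_n\in H(\Omega)$ satisfy
\[
0<\|u_n\|_{A,V}^2\le\D(u_n)\le\Lambda,\qquad\eps_n:=\|J_{U_n}'(u_n)\|\to0 .
\]
Then, after passing to a subsequence, there exist points $y_n^1,\dots,y_n^m$, $m\ge1$, and functions $\tilde u_n\in H(\Omega)$ such that

\noindent(a) $\int_{B(y_n^i,1)}|u_n|^2\ge\tau$, and $|y_n^i-y_n^j|\to\infty$ if $i\ne j$,

\noindent(b) $\|\tilde u_n-u_n\|\le C\eps_n$,

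\noindent(c) $\int e^{2\mu\rho_n}[\tilde u_n]^2\le C_\mu$ for every $\mu\in(0,1)$, where $\rho_n(x):=\min_i|x-y_n^i|$.
\end{lemma}

\begin{proof}
Let $S_n:=\{x:\int_{B(x,1)}|u_n|^2\ge\tau\}$. Cover the complement of $S_n$ by cubes of a grid of small mesh, and interpolate between $L^2$ and $H^1$ on each cube, as in \cite{l84}. This shows that $\|u_n\|_{L^q(\R^N\smallsetminus S_n)}$ is as small as we wish if $\tau=\tau(\Lambda)$ is small. In particular $S_n\neq\emptyset$, since otherwise $\D(u_n)<\|u_n\|_{A,V}^2$.

The number of disjoint unit balls centered in $S_n$ is bounded. So, along a subsequence, there are points satisfying (a) such that $S_n\subset\{\rho_n<R_1\}$ for some $R_1$. For $R>R_1$ let
\[
X_n(R):=\{\xi\in H(\Omega):\xi=0\text{ in }\{\rho_n<R\}\}.
\]
For $u$ in a bounded subset of $H$ and $\xi\in X_n(R)$, (\ref{hls}) gives
\begin{equation}\label{small}
\int\Phi_u|\xi|^2\le C\Big(\|u\|_{L^q(\rho_n\ge R_1)}^2+(R-R_1)^{-\alpha}\Big)\|\xi\|_{A,V}^2 .
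\end{equation}
We fix $\tau$, and then $R$, so that the right-hand side is at most $\frac16\|\xi\|_{A,V}^2$ for all $u$ in a ball of fixed radius around $u_n$. By (\ref{hls}), $J_{U_n}$ is uniformly convex on the intersection of this ball with $u_n+X_n(R)$. Its minimizer $\tilde u_n$ there satisfies (b). Hence it is an interior point, and $J_{U_n}'(\tilde u_n)$ vanishes on $X_n(R)$.

We prove (c) by Agmon's method. Given $\mu$, take $R_0$ such that $V\ge\mu$ for $|x|\ge R_0$. Set $\bar x:=(1-R_0/|x|)^+x$. The map $x\mapsto\bar x$ is $1$-Lipschitz, it is constant on $B(0,R_0)$, and $|\bar x-x|\le R_0$. Let
\[
\varphi(x):=\min\{(\rho_n(x)-R)^+,1\}\,e^{\mu\min\{\rho_n(\bar x),k\}} .
\]
Then $|\nabla\varphi|^2\le\mu V\varphi^2+C$, with $C$ independent of $k$. Testing with $\varphi^2\tilde u_n$ we obtain
\[
\|\varphi\tilde u_n\|_{A,V}^2\le\int\Phi_{\tilde u_n}|\varphi\tilde u_n|^2+\mu\|\varphi\tilde u_n\|_{A,V}^2+C .
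\]
Letting $k\to\infty$ gives (c) for $\mu=\frac12$. Consequently, for $u=\tilde u_n$ the factor in (\ref{small}) becomes arbitrarily small if we enlarge $R_1$ and $R$. Repeating the argument with the larger $R$ gives (c) for every $\mu<1$.
\end{proof}

Although the sublevel sets of $E$ are not compact, they have finite genus.

\begin{lemma}\label{genus}
For each $b>0$ there exist $k\in\mathbb N$ and an odd continuous map $\Psi:H\to\R^k$ such that $\Psi(u)\ne0$ if $u\in\M$ and $E(u)\le b$.
\end{lemma}

\begin{proof}
Take an orthonormal basis of the real Hilbert space $L^2((0,1)^N,\mathbb C)$. Its translates under $T_z$, $z\in\mathbb Z^N$, form an orthonormal basis $(e_j)_{j\ge1}$ of $L^2(\R^N,\mathbb C)$. Let $u^{(j)}\in\R$ be the coefficients of $u$ in this basis.

There is $t>0$ such that $\sup_j|u^{(j)}|>t$ whenever $u\in\M$ and $E(u)\le b$. Otherwise, Rellich's theorem would give a bounded sequence $u_n\in\M$ whose $L^2$-norms on unit cubes tend uniformly to zero. Then $u_n\to0$ in $L^q$, which is impossible.

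By Bessel's inequality, there is $k$ such that each of these $u$ has at most $k$ coefficients with $|u^{(j)}|>t$. Set
\[
\Psi(u):=\sum_j\operatorname{sgn}(u^{(j)})\,(|u^{(j)}|-t)^+\,(1,j^{-1},\dots,j^{1-k}).
\]
The sum is locally finite, so $\Psi$ is continuous. Any $k$ of the vectors $(1,j^{-1},\dots,j^{1-k})$ are linearly independent, and the claim follows.
\end{proof}

\section{A one-sided \L ojasiewicz inequality}\label{secloj}

We use the two classical inequalities of \L ojasiewicz \cite[Section 6]{bm}. If $g$ is real analytic near a critical point $s_0\in\R^d$, then there exist $C>0$ and $\theta\in(0,1)$ such that, near $s_0$,
\begin{equation}\label{loj}
|g(s)-g(s_0)|\le C|\nabla g(s)|^{1+\theta},\qquad\operatorname{dist}(s,\{\nabla g=0\})\le C|\nabla g(s)|^\theta .
\end{equation}
We first derive a version for $J_\infty$ in which the gradient is measured in a very weak norm.

\begin{proposition}\label{wloj}
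Let $v$ be a critical point of $J_\infty$, and let $v_n\to v$ in $H_\mu$ for every $\mu\in[0,1)$. Then there exist $\theta\in(0,1)$, functions $w_n$, and critical points $z_n$ of $J_\infty$, with the following properties. For each $\mu\in[0,1)$ we have $w_n\to v$ and $z_n\to v$ in $H_\mu$. Moreover, setting $\phi_n:=v_n-w_n$ and $\eta_n:=\|J_\infty'(v_n)\|_{H_\mu^*}$,
\begin{gather}
\|w_n-z_n\|_\mu\le C\eta_n^\theta,\label{wz}\\
J_\infty(v_n)-J_\infty(v)=\tfrac12\|\phi_n\|^2+r_n,\qquad J_\infty'(v_n)\phi_n=\|\phi_n\|^2+r_n',\label{exp}
\end{gather}
where $|r_n|+|r_n'|\le o(1)\|\phi_n\|^2+C\eta_n^{1+\theta}$.
\end{proposition}

\begin{proof}
The form $J_\infty''(v)$ is the scalar product minus a compact form. Hence there exist $\psi_1,\dots,\psi_d\in C_c^\infty(\R^N)$ such that, with $\pi u:=(\re\int u\bar\psi_j)_j\in\R^d$, the derivative at $v$ of
\[
\mathcal G(u):=J_\infty'(u)+\pi^*\pi u
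\]
is coercive on $H$.

By (\ref{hls}), $\mathcal G$ is also a continuous polynomial map $H_\mu\to H_{-\mu}^*$, since the weights cancel in the product which contains the test function. Its derivative at $v$ is an isomorphism between these spaces. Indeed, the scalar product defines one, by the Lax-Milgram lemma and the identity
\[
\langle e^{-\mu|x|}\xi,e^{\mu|x|}\xi\rangle=\|\xi\|^2-\mu^2\|\xi\|_{L^2}^2.
\]
The remaining terms are compact, and $\mathcal G'(v)$ is injective because $H_\mu\subset H$.

So $w(s):=\mathcal G^{-1}(\pi^*s)$ is defined near $s_0:=\pi v$, and $w(s_0)=v$. It is analytic with values in $H_\mu$ on a neighborhood of $s_0$ which depends on $\mu$. The function
\[
g(s):=J_\infty(w(s))+\tfrac12|s-\pi w(s)|^2
\]
is analytic, does not depend on $\mu$, and satisfies
\[
\nabla g(s)=s-\pi w(s),\qquad J_\infty'(w(s))=\pi^*\nabla g(s).
\]
Let $s_n:=\pi v_n$, let $s_n'$ be a critical point of $g$ nearest to $s_n$, and set $w_n:=w(s_n)$ and $z_n:=w(s_n')$. Then
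\[
J_\infty'(v_n)=\mathcal G(v_n)-\mathcal G(w_n)=L_n\phi_n,\qquad L_n:=\int_0^1\mathcal G'(w_n+t\phi_n)\,dt .
\]
The operators $L_n$ are symmetric, and they converge to $\mathcal G'(v)$ as operators $H_\mu\to H_{-\mu}^*$. So any $\ell\in H_{-\mu}^*$ is of the form $L_n\xi$ with $\|\xi\|_\mu\le C\|\ell\|$, and then $\ell(\phi_n)=J_\infty'(v_n)\xi$. Therefore
\[
\|\phi_n\|_{-\mu}\le C\eta_n,\qquad|\nabla g(s_n)|=|\pi\phi_n|\le C\eta_n .
\]
Now (\ref{loj}) yields (\ref{wz}) and $J_\infty(w_n)=J_\infty(v)+O(\eta_n^{1+\theta})$. Also, $J_\infty'(w_n)\phi_n=|\pi\phi_n|^2=O(\eta_n^2)$.

Finally, $\Phi_v$ is the sum of a bounded function with compact support and a function which is arbitrarily small in $L^{2N/\alpha}$. So, by (\ref{hls}), for every $t>0$,
\[
\big|J_\infty''(v)[\phi_n,\phi_n]-\|\phi_n\|^2\big|\le t\|\phi_n\|^2+C_t\eta_n^2 .
\]
Since $\eta_n\to0$, Taylor's formula at $w_n$ gives (\ref{exp}).
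\end{proof}

The same proof with $\mu=0$, applied to $J$, gives $\|\phi_n\|\le C\eta_n$ and hence the usual \L ojasiewicz-Simon inequality. If $u_n\to u$ in $H(\Omega)$ and $J'(u)=0$, then for some $\theta>0$
\begin{equation}\label{ls}
|J(u_n)-J(u)|\le C\|J'(u_n)\|^{1+\theta}.
\end{equation}

In the rest of this section $V$ is a dominant well or a dominant barrier, and $|y_n|\to\infty$. We set
\[
W_n:=W(\cdot+y_n),\qquad Z_n:=Z(\cdot+y_n),\qquad\sigma_n:=W^*(y_n).
\]
Then $\sigma_n\to0$, and $\sigma_n\ge C^{-1}e^{-2|y_n|}$ because $W\not\equiv0$. Since $W$ is bounded, $W_n\le CW_n^\mu\le C\sigma_n^\mu e^{2\mu|x|}$. Arguing likewise for $Z$ and using $(H_1)$, we get
\begin{equation}\label{up}
\int W_n[\xi]^2\le C\sigma_n^\mu\|\xi\|_\mu^2,\qquad\int Z_n[\xi]^2\le C\sigma_n^{\mu(1+\delta)}\|\xi\|_\mu^2\qquad(0<\mu<1).
\end{equation}
On solutions of the limit problem the first estimate is almost sharp.

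\begin{lemma}\label{low}
Let $z_n$ be critical points of $J_\infty$ with $z_n\to v\ne0$ in $H_{1/2}$. Then, for every $\gamma>0$, there is $C$ such that $\int W_n|z_n|^2\ge C^{-1}\sigma_n^{1+\gamma}$.
\end{lemma}

\begin{proof}
If $(H_0)$(a) holds, then on any fixed ball we have $W_n\ge C^{-1}W^*(\cdot+y_n)\ge C^{-1}\sigma_n$, and the claim follows.

Assume $(H_0)$(b). Choose $x_n$ with $W(x_n)e^{-2|x_n-y_n|}=\sigma_n$. It suffices to consider the cases where $(x_n)$ is bounded or tends to infinity. In the first case $\sigma_n\le Ce^{-2|y_n|}$. Applying Proposition \ref{lower} to a fixed ball on which $W\ge C^{-1}$, we get
\[
\int W_n|z_n|^2\ge C^{-1}|y_n|^{-M}e^{-2|y_n|}\ge C^{-1}\sigma_n^{1+\gamma}.
\]

In the second case, $(H_1)$ implies that
\[
|V(x)-1|\le C\sigma_ne^{2|x-y_n|}\le CW(x_n)\qquad\text{on }B(x_n,1).
\]
Fix $\gamma'\in(0,1)$. Interpolating with a bounded derivative of high order gives $|\nabla V|\le CW(x_n)^{1-\gamma'}$ on this ball. As $W(x_n)\ge\sigma_n$, it follows that $W\ge\frac12W(x_n)$ on $B(x_n,C^{-1}\sigma_n^{\gamma'})$. Proposition \ref{lower} yields
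\[
\int W_n|z_n|^2\ge C^{-1}\sigma_n\bigg(\frac{\sigma_n^{\gamma'}}{1+|x_n-y_n|}\bigg)^M .
\]
Since $|x_n-y_n|\le C+|\log\sigma_n|$, it is enough to take $\gamma'<\gamma/M$.
\end{proof}

The following result is the main step in both proofs. The upper sign refers to wells and the lower sign to barriers.

\begin{proposition}\label{one}
Let $u_n\in H(\Omega)$ satisfy $\eps_n:=\|J'(u_n)\|\to0$. Assume that $v_n:=T_{-y_n}u_n$ is bounded in $H_\mu$ for every $\mu\in(0,1)$, and that $v_n\rightharpoonup v\ne0$. Then $J(u_n)\to J_\infty(v)$ and, for some $\theta>0$,
\[
\pm\big(J(u_n)-J_\infty(v)\big)\le C\eps_n^{1+\theta}.
\]
\end{proposition}

\begin{proof}
Write
\[
Q_n(\xi,\xi'):=\langle T_{y_n}\xi,T_{y_n}\xi'\rangle_{A,V}-\langle\xi,\xi'\rangle=\mp\re\int W_n\xi\overline{\xi'}+Q_n^0(\xi,\xi').
\]
Then $|Q_n^0(\xi,\xi')|\le C\int Z_n[\xi][\xi']$. We abbreviate $Q_n(\xi):=Q_n(\xi,\xi)$, and likewise for $Q_n^0$. Thus $J(u_n)=J_\infty(v_n)+\frac12Q_n(v_n)$.

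\emph{Step 1. Convergence.} Let $\ell_n(\xi):=J_\infty'(v_n)\xi+Q_n(v_n,\xi)$ and $\mu\in(0,1)$. If $T_{y_n}\xi\in H(\Omega)$, then $\ell_n(\xi)=J'(u_n)T_{y_n}\xi$. We split a general $\xi\in H_\mu$ by means of a cut-off function which equals $1$ near $O-y_n$. This gives
\begin{equation}\label{ell}
|\ell_n(\xi)|\le C\eps_n\|\xi\|+Co_n\|\xi\|_\mu ,
\end{equation}
where $o_n:=e^{-2\mu|y_n|}$ if $O\ne\emptyset$, and $o_n:=0$ otherwise. Since $o_n\le C\sigma_n^\mu$, we deduce from (\ref{up}) that
\begin{equation}\label{eta}
\eta_n:=\|J_\infty'(v_n)\|_{H_\mu^*}\le C(\eps_n+\sigma_n^\mu).
\end{equation}
As $v_n\to v$ in $L^q$, it follows that $J_\infty'(v)=0$ and $\|v_n\|^2\to\D(v)=\|v\|^2$. So $v_n\to v$ in $H$ and, by interpolation, in every $H_\mu$. Hence $J(u_n)\to J_\infty(v)$.

Let $\theta$, $w_n$, $z_n$ and $\phi_n$ be given by Proposition \ref{wloj}. We may assume that $\theta\le\delta$. By (\ref{exp}),
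\begin{equation}\label{diff}
J(u_n)-J_\infty(v)=\tfrac12\big(\|\phi_n\|^2+Q_n(v_n)\big)+r_n .
\end{equation}

\emph{Step 2. We claim that}
\begin{equation}\label{claim}
\pm\big(J(u_n)-J_\infty(v)\big)\le-C^{-1}\int W_n|w_n|^2+C\big(\eps_n^2+\eta_n^{1+\theta}+\sigma_n^{\mu(1+\delta)}\big).
\end{equation}
Suppose first that $V$ is a well. We have
\[
Q_n(v_n)=Q_n(w_n)+2Q_n(v_n,\phi_n)-Q_n(\phi_n),\qquad Q_n(v_n,\phi_n)=\ell_n(\phi_n)-\|\phi_n\|^2-r_n' .
\]
Therefore
\[
J(u_n)-J_\infty(v)=\tfrac12Q_n(w_n)-\tfrac12\big(\|\phi_n\|^2+Q_n(\phi_n)\big)+\ell_n(\phi_n)+r_n-r_n' .
\]
Now $\|\phi_n\|^2+Q_n(\phi_n)=\|T_{y_n}\phi_n\|_{A,V}^2\ge C^{-1}\|\phi_n\|^2$. Moreover $o_n\le C\sigma_n^{\mu(1+\delta)}$ by $(H_1)$, because $Z\ge\mathbf 1_O$. So (\ref{claim}) follows from (\ref{ell}), (\ref{up}) and Young's inequality.

Suppose now that $V$ is a barrier. The form $\|\xi\|^2+Q_n^0(\xi)$ is that of the translated potentials $A$ and $\min\{V,1\}$, so it is uniformly coercive. Expanding $Q_n^0(w_n+\phi_n)$ and using Young's inequality, we obtain
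\[
\|\phi_n\|^2+Q_n(v_n)\ge C^{-1}\|\phi_n\|^2+\int W_n|v_n|^2-C\int Z_n[w_n]^2 .
\]
Since $\int W_n|w_n|^2\le2\int W_n|v_n|^2+C\|\phi_n\|^2$, (\ref{claim}) follows from (\ref{diff}) and (\ref{up}).

\emph{Step 3. Conclusion.} By (\ref{wz}), (\ref{up}) and Lemma \ref{low},
\[
\int W_n|w_n|^2\ge\frac12\int W_n|z_n|^2-C\sigma_n^\mu\eta_n^{2\theta}\ge C^{-1}\sigma_n^{1+\gamma}-C\sigma_n^\mu\eta_n^{2\theta}.
\]
Inserting this and (\ref{eta}) into (\ref{claim}) gives
\[
\pm\big(J(u_n)-J_\infty(v)\big)\le C\eps_n^{1+\theta}+C\sigma_n^{\mu(1+\theta)}-C^{-1}\sigma_n^{1+\gamma}.
\]
Since $\theta$ does not depend on $\mu$, we may choose $\mu<1$ and $\gamma>0$ with $\mu(1+\theta)>1+\gamma$. The sum of the last two terms is then negative for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{secwell}

In this section $V$ is a dominant well. The attraction between bumps has the same sign as the well, and this makes the inequality global.

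\begin{proposition}\label{glob}
For every $c>0$ there exists $\vartheta\in(0,1)$ such that
\[
\|\nabla E(u)\|\ge(E(u)-c)^{1-\vartheta}\qquad\text{if }u\in\M\text{ and }c<E(u)<c+\vartheta .
\]
\end{proposition}

\begin{proof}
Otherwise there are $u_n\in\M$ such that $t_n:=E(u_n)-c\in(0,1/n)$ and $\eps_n:=\|\nabla E(u_n)\|<t_n^{1-1/n}$. By (\ref{hat}) we may apply Lemma \ref{loc} to $\hat u_n$, with $U_n=0$. The resulting functions $\tilde u_n$ satisfy
\[
\|J'(\tilde u_n)\|\le C\eps_n,\qquad J(\tilde u_n)=\tfrac14E(u_n)^2+O(\eps_n^2).
\]
We shall prove that, along a subsequence and for some $\theta\in(0,1)$,
\begin{equation}\label{goal}
J(\tilde u_n)-\tfrac14c^2\le C\eps_n^{1+\theta}.
\end{equation}
This gives $t_n\le Ct_n^{(1-1/n)(1+\theta)}$, which contradicts $t_n\to0$.

Let $m=1$. If $(y_n^1)$ is bounded, then $(\tilde u_n)$ is precompact in $L^q$ by Lemma \ref{loc}(c). Since $J'(\tilde u_n)\to0$, a subsequence converges in $H$, and (\ref{goal}) follows from (\ref{ls}). If $|y_n^1|\to\infty$, it follows from Proposition \ref{one}.

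Let $m\ge2$ and $d_n:=\min_{i\ne j}|y_n^i-y_n^j|$. Let $u_n^i$ be the product of $\tilde u_n$ with a cut-off function, with bounded gradient, which equals $1$ on $B(y_n^i,d_n/4)$ and vanishes outside $B(y_n^i,d_n/3)$. By Lemma \ref{loc}(c), $T_{-y_n^i}u_n^i$ is bounded in every $H_\mu$, and
\[
\Big\|\tilde u_n-\sum_iu_n^i\Big\|\le Ce^{-d_n/8}.
\]
The supports of the $u_n^i$ are at mutual distance at least $d_n/3$. So $\Phi_{u_n^j}\le Cd_n^{-\alpha}$ on the support of $u_n^i$ if $j\ne i$. Localizing the test functions to $B(y_n^i,d_n/2)$, we obtain
\[
\|J'(u_n^i)\|\le C(\eps_n+d_n^{-\alpha}).
\]
As in the case $m=1$, along a subsequence $J(u_n^i)$ has a limit $b_i$, and
\[
J(u_n^i)-b_i\le C(\eps_n+d_n^{-\alpha})^{1+\theta}.
\]
On the other hand,
\[
J(\tilde u_n)=\sum_iJ(u_n^i)-\frac14\sum_{i\ne j}\int\Phi_{u_n^j}|u_n^i|^2+O(e^{-d_n/8}).
\]
By Lemma \ref{loc}(a), the second sum lies between two positive multiples of $d_n^{-\alpha}$. Hence $\sum_ib_i=c^2/4$, and
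\[
J(\tilde u_n)-\tfrac14c^2\le C\eps_n^{1+\theta}+Cd_n^{-\alpha(1+\theta)}+Ce^{-d_n/8}-C^{-1}d_n^{-\alpha}.
\]
Since $d_n\to\infty$, this proves (\ref{goal}).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}\quad Let $\mathcal S_k$ be the family of compact symmetric subsets of $\M$ whose Krasnoselskii genus is at least $k$. It is nonempty because $H(\Omega)$ is infinite dimensional. Set
\begin{equation}\label{ck}
c_k:=\inf_{S\in\mathcal S_k}\max_SE>0 .
\end{equation}
Lemma \ref{genus} shows that $c_k\to\infty$.

Suppose that $c:=c_k$ is not a critical value. Take $\vartheta$ as in Proposition \ref{glob}, and $S\in\mathcal S_k$ with $\max_SE<c+\vartheta$. The negative gradient flow $\varphi_t$ of $E$ on $\M$ is odd. It is defined for all $t\ge0$, since $\nabla E$ is bounded on sublevel sets.

Assume that $E(\varphi_tu)\ge c$ for some $u\in S$ and all $t\ge0$. As there is no critical point at level $c$, the inequality is strict. Then
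\[
-\frac d{dt}\big(E(\varphi_tu)-c\big)^\vartheta\ge\vartheta\,\|\nabla E(\varphi_tu)\| .
\]
So the trajectory has finite length, and it converges to a critical point with energy in $[c,c+\vartheta)$. By Proposition \ref{glob} this energy is $c$, contrary to our assumption.

Thus every trajectory starting in $S$ enters the open set $\{E<c\}$ and stays there. By compactness, $\max_{\varphi_t(S)}E<c$ for some $t$. Since $\varphi_t(S)\in\mathcal S_k$, this contradicts (\ref{ck}). \qed

\section{Proof of Theorem \ref{thm2}}\label{secbar}

In this section $V$ is a dominant barrier and $(H_2)$ holds. The barrier and the attraction between bumps now have opposite signs, so we must rule out splitting. We start by showing that distant bumps cannot be in equilibrium, even in a harmonic trap. The lemma also applies to the limit problem.

\begin{lemma}\label{force}
In the situation of Lemma \ref{loc}, assume that $\eps_n=0$, and set $D_n:=\max_{i,j}|y_n^i-y_n^j|$. Suppose there exist $x_n\in\R^N$ and $\kappa_n\ge0$ such that
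\[
U_n(x)=\kappa_n|x-x_n|^2\ \text{ in }\{\rho_n<D_n\},\qquad\int(x-x_n)|u_n|^2=O(1).
\]
Then $m=1$.
\end{lemma}

\begin{proof}
Assume that $m\ge2$, so that $D_n\to\infty$. Note that $\tilde u_n=u_n$. Along a subsequence, $(y_n^i-y_n^1)/D_n\to p^i$. The set $\mathcal P:=\{p^1,\dots,p^m\}$ has diameter $1$, so its convex hull has at least two vertices. Passing to a further subsequence, one of them, say $p=p^i$, satisfies $|y_n^i|\ge C^{-1}D_n$.

Choose a unit vector $e$ with $(p-p')\cdot e>0$ for all $p'\in\mathcal P\smallsetminus\{p\}$. By Lemma \ref{loc}(a) and (c), we may assume that $(x_n-y_n^1)/D_n$ converges to a convex combination $\bar p$ of the points of $\mathcal P$, all of whose weights are positive. Hence $(p-\bar p)\cdot e>0$.

Fix a small $r>0$. Let $\zeta$ be a cut-off function which equals $1$ on $B(y_n^i,rD_n)$ and is supported in $B(y_n^i,2rD_n)$. Let $\zeta'$ be the sum of similar functions, one for each point of $\mathcal P\smallsetminus\{p\}$. For $x\in\operatorname{supp}\zeta$ and $x'\in\operatorname{supp}\zeta'$ we then have
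\begin{equation}\label{geo}
|x|\ge C^{-1}D_n,\qquad(x-x')\cdot e\ge C^{-1}D_n,\qquad(x-x_n)\cdot e>0 .
\end{equation}
Also, $\rho_n\ge rD_n/2$ wherever $\nabla\zeta\ne0$ or $\zeta+\zeta'\ne1$.

We drop the index from $u_n$. Kato's inequality gives $-\Delta|u|\le\Phi_u|u|$ in $\Omega$, and $\Phi_u$ is bounded in $L^{2N/\alpha}$ with $2N/\alpha>N/2$. So $u$ is uniformly bounded near $\operatorname{supp}\zeta$, and it is of class $C^1\cap H^2$ there.

Let $j:=\operatorname{Im}(\bar u\nabla_Au)$ and $B_k:=\partial_k(A\cdot e)-\partial_eA_k$. We multiply the equation by $\zeta\,\overline{e\cdot\nabla_Au}$, take real parts and integrate by parts. The terms which contain $\nabla\zeta$ are exponentially small, by Lemma \ref{loc}(c). We obtain
\begin{equation}\label{poh}
\int\Phi_u\,\partial_e(\zeta|u|^2)+\int\zeta\,\partial_eU_n|u|^2=-\int\zeta\,\partial_eV|u|^2+2\int\zeta\,B\cdot j+O(e^{-D_n/C}).
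\end{equation}
The equation implies that $\operatorname{div}j=0$. Hence
\[
\int\zeta j_k=-\int(x-y_n^i)_k\,\nabla\zeta\cdot j=O(e^{-D_n/C}).
\]
This takes care of the constant part of $B$. By $(H_2)$ and (\ref{geo}), the right-hand side of (\ref{poh}) is therefore $o(D_n^{-1-\alpha})$.

The second term on the left is nonnegative by (\ref{geo}). In the first term we split the source of $\Phi_u$ as
\[
|u|^2=\zeta|u|^2+\zeta'|u|^2+(1-\zeta-\zeta')|u|^2.
\]
The first part contributes zero, because the kernel is even. The last part contributes $O(e^{-D_n/C})$ by (\ref{hls}), since $\partial_e(\zeta|u|^2)$ is bounded in $L^1\cap L^2$. The middle part contributes
\[
\alpha\iint\frac{(x-x')\cdot e}{|x-x'|^{\alpha+2}}\,(\zeta|u|^2)(x)\,(\zeta'|u|^2)(x')\,dx\,dx'\ge C^{-1}D_n^{-1-\alpha}.
\]
This contradicts (\ref{poh}).
\end{proof}

Next we define the penalization. Fix a smooth function $\omega$, constant outside some ball, with $\omega(x)=|x|^2$ for $|x|\le1$ and $\omega\ge1$ for $|x|\ge1$. Given $b>0$, let $\tau$ be as in Lemma \ref{loc} for $\Lambda=49b^2$, valid for both (\ref{prob}) and the limit problem. Set $\beta:=\tau/(1000\,b)$. For $L\ge8$ define
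\[
\omega_{L,y}(x):=\omega\Big(\frac{x-y}L\Big),\qquad P(y,u):=\int\omega_{L,y}|u|^2,\qquad\chi(t):=b\,\big((t/\beta-1)^+\big)^3,
\]
and consider the $C^2$ functional
\[
F(y,u):=E(u)+\chi(P(y,u)),\qquad(y,u)\in\R^N\times\M .
\]
If $F(y,u)\le b$, then $P:=P(y,u)$ and $\kappa:=\chi'(P)$ satisfy
\begin{equation}\label{bds}
P\le2\beta,\qquad0\le\kappa\le3b/\beta,\qquad\nu:=E(u)+\kappa P\le7b .
\end{equation}
The choice of $\beta$ ensures that
\begin{equation}\label{in}
P(y,u)\le2\beta\ \text{ and }\int_{B(y',1)}|u|^2\ge\frac\tau{7b}\quad\Longrightarrow\quad|y'-y|<\frac L4 .
\end{equation}
Indeed, otherwise $\omega_{L,y}\ge1/64$ on $B(y',1)$, and $P(y,u)\ge\tau/(448\,b)>2\beta$.

\begin{lemma}\label{inactive}
If $L$ is large enough, there are no $y\in\R^N$, $u\in\M$, $\kappa\in[0,3b/\beta]$ and $\nu\in(0,7b]$ such that
\[
J_{\kappa\omega_{L,y}}'(\sqrt\nu\,u)=0,\qquad\beta\le P(y,u)\le2\beta,\qquad\partial_yP(y,u)=0 .
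\]
The same is true for the limit problem.
\end{lemma}

\begin{proof}
Suppose that $x_n,u_n,\kappa_n,\nu_n$ have these properties for some $L_n\to\infty$. We apply Lemma \ref{loc} to $\sqrt{\nu_n}\,u_n$, with $U_n:=\kappa_n\omega_{L_n,x_n}$. By (\ref{in}), all the points $y_n^i$ lie in $B(x_n,L_n/4)$. So $U_n=\kappa_nL_n^{-2}|x-x_n|^2$ in $\{\rho_n<D_n\}$. The identity $\partial_yP=0$ and the exponential decay give $\int(x-x_n)|u_n|^2\to0$.

By Lemma \ref{force}, $m=1$. It follows that $y_n^1-x_n$ is bounded. Hence $P(x_n,u_n)\le CL_n^{-2}\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{pen}
Let $L$ be as in Lemma \ref{inactive}. Assume that $F(y_n,u_n)\le b$, $F(y_n,u_n)\to c$ and $\eps_n:=\|\nabla F(y_n,u_n)\|\to0$.

\noindent(i) If $(y_n)$ is bounded, then $c$ is a critical value of $E$.

\noindent(ii) If $|y_n|\to\infty$, then $c-F(y_n,u_n)\le C\eps_n^{1+\theta}$ along a subsequence, for some $\theta>0$.
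\end{proposition}

\begin{proof}
Define $P_n,\kappa_n,\nu_n$ as in (\ref{bds}), and set $U_n:=\kappa_n\omega_{L,y_n}$. By (\ref{hat}), Lemma \ref{loc} applies to $\hat u_n=\sqrt{\nu_n}\,u_n$. By (\ref{in}), $m=1$ and $y_n^1-y_n$ is bounded.

Passing to a subsequence, $\kappa_n\to\kappa$ and $\nu_n\to\nu>0$. In case (i) we may assume that $y_n\to y$ and that $u_n\to u$ in $L^2\cap L^q$. In case (ii) we may assume that $T_{-y_n}u_n\to u$ in $L^2\cap L^q$, and we set $y:=0$. Then $\D(u)=1$, and $\sqrt\nu\,u$ solves the equation with the additional potential $\kappa\omega_{L,y}$. This is the original equation in case (i) and the limit equation in case (ii).

We claim that $\kappa_n\le C\eps_n$. If $\kappa_n>0$ for infinitely many $n$, then $P(y,u)\ge\beta$. So $\partial_yP(y,u)\ne0$ by Lemma \ref{inactive}, and $|\partial_yP(y_n,u_n)|\ge C^{-1}$. Since $\partial_yF=\kappa_n\partial_yP$, the claim follows.

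In particular $\kappa=0$. As $\chi(P_n)\le\kappa_nP_n$, we also have $\nu=\lim E(u_n)=c$. In case (i), $\sqrt c\,u$ solves (\ref{prob}), so $u$ is a critical point of $E$ at level $c$.

In case (ii), the claim gives $\|J'(\hat u_n)\|\le C\eps_n$ and
\[
J(\hat u_n)=\tfrac14E(u_n)^2-\tfrac14(\kappa_nP_n)^2=\tfrac14E(u_n)^2+O(\eps_n^2).
\]
By Lemma \ref{loc}(b), the same estimates hold for $\tilde u_n$. Proposition \ref{one} yields $c^2-E(u_n)^2\le C\eps_n^{1+\theta}$. Since $F\ge E$, this proves (ii).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}.}\quad Arguing by contradiction, assume that $E$ has no critical value in $[b_0-1,\infty)$ for some $b_0>1$. Let $\Psi:H\to\R^k$ be given by Lemma \ref{genus} for $b_0$. Then $E>b_0$ on the set
\[
\Sigma:=\{(0,u)\in\R^N\times\M:\Psi(u)=0\}.
\]

\emph{Step 1. A linking set.} We identify $\mathbb S^k$ with the unit sphere of a $(k+1)$-dimensional space of real functions in $C_c^\infty(B(0,1))$. Let $\zeta$ be a smooth function which vanishes near $O$ and equals $1$ outside $B(0,R_0)$. Fix $z\in\R^N$ with $|z|>2R_0+2$. For $y\in\R^N$ and $\xi\in\mathbb S^k$, let $h(y,\xi)\in\M$ be the positive multiple of
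\[
\zeta\,(T_y\xi+T_{y+z}\xi)
\]
which lies on $\M$. The two summands have disjoint supports, and at least one of them is not affected by $\zeta$. So $h$ is continuous, it is odd in $\xi$, and $E\circ h\le b_1$ for some constant $b_1$.

We define $F$ with $b:=b_1+1$. We take $L$ as in Lemma \ref{inactive}, and so large that $P(y,h(y,\xi))\le CL^{-2}\le\beta$. Then $F\le b_1$ on
\[
\Gamma:=\{(y,h(y,\xi)):y\in\R^N,\ \xi\in\mathbb S^k\}.
\]

Let $\mathcal H$ be the group of homeomorphisms of $\R^N\times\M$ which commute with $(y,u)\mapsto(y,-u)$ and move the first component by a bounded amount. We claim that $\varphi(\Sigma)\cap\Gamma\ne\emptyset$ for every $\varphi\in\mathcal H$. Write $(y',u'):=\varphi^{-1}(y,h(y,\xi))$, and set
\[
\Theta(y,\xi):=(y',\Psi(u')).
\]
The first component is even in $\xi$ and the second is odd. So $\Theta$ is a section of a vector bundle of rank $N+k$ over $\R^N\times\mathbb{RP}^k$. As $y'-y$ is bounded, the zeros of the linear homotopy from $\Theta$ to $(y,\xi_1,\dots,\xi_k)$ stay in a compact set. The latter section has exactly one zero, and it is transversal. By homotopy invariance of the mod $2$ intersection number, $\Theta$ has a zero. This proves the claim. Consequently,
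\[
c:=\sup_{\varphi\in\mathcal H}\ \inf_{\varphi(\Sigma)}F\in[b_0,b_1].
\]

\emph{Step 2. The ascending flow.} By Proposition \ref{pen}(i), for each $R$ there is $\eps_R>0$ such that
\begin{equation}\label{psR}
\|\nabla F(y,u)\|\ge\eps_R\qquad\text{if }|y|\le R\text{ and }|F(y,u)-c|\le1 .
\end{equation}
Using Proposition \ref{pen}(ii) and arguing as at the beginning of the proof of Proposition \ref{glob}, we find $\vartheta\in(0,\frac12)$ such that
\begin{equation}\label{below}
\|\nabla F\|\ge(c-F)^{1-\vartheta}\qquad\text{if }c-\vartheta<F<c .
\end{equation}
Let $\varphi_t$ be the flow of the vector field $\lambda(F)\nabla F/\|\nabla F\|$. Here $\lambda:\R\to[0,1]$ is smooth, is supported in $(c-1,c+1)$, and equals $1$ on $[c-\frac12,c+\frac12]$. The field is locally Lipschitz and has norm at most $1$, so $\varphi_t\in\mathcal H$.

Choose $\varphi\in\mathcal H$ with $F>c-\vartheta$ on $\varphi(\Sigma)$. By (\ref{below}), along a trajectory starting in $\varphi(\Sigma)$ we have $\frac d{dt}(c-F)^\vartheta\le-\vartheta$ as long as $F<c$. So $F\ge c$ at time $1/\vartheta$.

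The first component is bounded on $\varphi(\Sigma)$. Hence, up to time $t:=1/\vartheta+1$, all these trajectories remain in a set $\{|y|\le R\}$. By (\ref{psR}),
\[
F\ge c+\min\{\eps_R,\tfrac12\}\qquad\text{on }\varphi_t(\varphi(\Sigma)).
\]
This contradicts the definition of $c$. So the critical values of $E$ are unbounded. \qed

\medskip
If $A=0$, the gradients of $E$ and $F$ at real functions are real. Both minimax arguments may then be carried out among real functions, and they give real solutions.

\appendix
\section{Lower bounds for solutions of the limit problem}\label{app}

Here $A_\infty=0$. The solutions we consider need not be positive or symmetric, and their nodal sets may extend to infinity. We show that they decay at the same exponential rate in every direction, and that they vanish to uniformly bounded order.

\begin{proposition}\label{lower}
Let $z_n$ be solutions of $-\Delta z+z=\Phi_zz$ in $\R^N$ with $z_n\to v\ne0$ in $H_{1/2}$. Then there exist $C,M>0$ such that, for large $n$,
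\[
\int_{B(x,\varrho)}|z_n|^2\ge C^{-1}\Big(\frac\varrho{1+|x|}\Big)^Me^{-2|x|}\qquad\text{for all }x\in\R^N,\ \varrho\in(0,1].
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Complex rotations.} We regard $z_n$ as $\R^2$-valued. Let $X$ be the space of $\mathbb C^2$-valued functions with components in $H_{1/2}$. The equation reads $z=\mathcal T(z)$, where
\[
\mathcal T(z):=(1-\Delta)^{-1}\big((|x|^{-\alpha}\ast(z\cdot z))\,z\big)
\]
and the dot denotes the bilinear product. The map $\mathcal T:X\to X$ is polynomial, it commutes with rotations, and $\mathcal T'(v)$ is compact.

Let $\Pi$ be the projection onto the spherical harmonics of degree at most $l_0$. We take $l_0$ so large that $\|(1-\Pi)\mathcal T'(v)\|\le\frac12$. By the implicit function theorem, every solution near $v$ satisfies $z=\Xi(\Pi z)$, where $\Xi$ is holomorphic and bounded near $\Pi v$.

For a skew-symmetric matrix $S$ let $\mathcal L_S:=Sx\cdot\nabla$. This is a bounded operator on $\Pi X$, and it is linear in $S$. For small real $S$ and large $n$ we have
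\[
z_n\circ e^S=\Xi(e^{\mathcal L_S}\Pi z_n)=:z_{n,S}.
\]
The right-hand side is holomorphic and uniformly bounded in $X$ for complex $S$ with $|S|<s_0$, where $s_0$ does not depend on $n$. By the identity theorem,
\[
z_{n,S}=\mathcal T(z_{n,S}),\qquad\int z_{n,S}\cdot z_{n,S}=m_n:=\int|z_n|^2 .
\]
The constants below do not depend on $n$ or $S$.

Local elliptic estimates, as in the proof of Lemma \ref{force}, give $|z_{n,S}(x)|\le Ce^{-|x|/2}$. The usual bootstrap then bounds $z_{n,S}$ in every $W^{k,2}\cap W^{k,\infty}$. It also follows that
\begin{equation}\label{mono}
|x|^{-\alpha}\ast(z_{n,S}\cdot z_{n,S})=m_n|x|^{-\alpha}+O(|x|^{-1-\alpha})\qquad\text{as }|x|\to\infty .
\end{equation}

\emph{Step 2. A first order equation.} In this step and the next two, $\|\cdot\|$ is the norm of $L^2(\mathbb S^{N-1})$. Set $\psi(r):=r^{(N-1)/2}z_{n,S}(r\,\cdot)$ and $\alpha':=\min\{\alpha,1\}$. By (\ref{mono}),
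\[
\psi''=\big(1-m_nr^{-\alpha}-r^{-2}\Delta_{\mathbb S^{N-1}}\big)\psi+f,\qquad\|f(r)\|\le Cr^{-1-\alpha'}\|\psi(r)\| .
\]
Fix $r_1$ such that $m_nr^{-\alpha}+Cr^{-1-\alpha'}\le\frac12$ for $r\ge r_1$. On $[r_1,\infty)$ the function $\|\psi\|^2$ is convex and tends to zero, so it is nonincreasing.

We use the index $j$ for the component in the spherical harmonics of degree $j$, whose eigenvalue is $\lambda_j$. Set $q_j:=1-m_nr^{-\alpha}+\lambda_jr^{-2}$. Let $-p_j$ be the logarithmic derivative of the positive decaying solution of $y''=q_jy$ on $[r_1,\infty)$. Then $p_j'=p_j^2-q_j$. Sturm comparison shows that $p_j$ is bounded, $p_j\ge\frac12$, and $p_0\le1$. Subtracting two Riccati equations and integrating from infinity gives
\begin{equation}\label{pj}
0\le p_j-p_k\le(\lambda_j-\lambda_k)r^{-2}\qquad\text{if }j\ge k .
\end{equation}
The function $g_j:=\psi_j'+p_j\psi_j$ is square integrable and satisfies $g_j'-p_jg_j=f_j$. Hence
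\[
g_j(r)=-\int_r^\infty e^{-\int_r^sp_j}f_j(s)\,ds.
\]
Since $\|\psi\|$ is nonincreasing, $g:=\sum_jg_j$ satisfies
\begin{equation}\label{first}
\psi_j'=-p_j\psi_j+g_j,\qquad\|g(r)\|\le Cr^{-1-\alpha'}\|\psi(r)\| .
\end{equation}
Set $G_n(r):=\exp(-\int_{r_1}^rp_0)$, so that $G_n(r)\ge e^{-r}$. From (\ref{pj}) and (\ref{first}) we obtain
\begin{equation}\label{upper}
\|\psi(r)\|\le CG_n(r)\qquad\text{for }r\ge r_1,\ |S|<s_0 .
\end{equation}

\emph{Step 3. The reverse inequality for $S=0$.} The function $v$ solves a linear equation with a bounded potential. By strong unique continuation \cite{ar}, it has no zero of infinite order. The same holds for $z_n$. As $\|\psi\|$ is nonincreasing, $\psi(r)\ne0$ for all $r\ge r_1$, both for $z_n$ and for $v$.

For $l\in\mathbb N$ set
\[
I_1:=\sum_{j\le l}\|\psi_j\|^2,\qquad I_2:=\sum_{j>l}\|\psi_j\|^2,\qquad I:=I_1+I_2.
\]
By (\ref{pj}) and (\ref{first}),
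\[
I_1'\ge-2p_lI_1-Cr^{-1-\alpha'}I,\qquad I_2'\le-2p_lI_2+Cr^{-1-\alpha'}I .
\]
Therefore $(I_1/I)'\ge-Cr^{-1-\alpha'}$, with $C$ independent of $l$.

Fix $r_0\ge r_1$ with $C\int_{r_0}^\infty r^{-1-\alpha'}dr<\frac14$. Then fix $l$ such that $I_1/I>\frac34$ at $r_0$ for $v$, and hence for $z_n$ with $n$ large. It follows that $I_1\ge I/2$ on $[r_0,\infty)$. Using (\ref{pj}) again, we get $(\log I_1)'\ge-2p_0-Cr^{-1-\alpha'}$. Thus
\begin{equation}\label{rev}
\|\psi(r)\|\ge C^{-1}G_n(r)\qquad\text{for }r\ge r_0,\ S=0 .
\end{equation}

\emph{Step 4. Conclusion.} For $r\ge r_0$ and $S=0$ let $\Upsilon:=\psi(r)/\|\psi(r)\|$. Let $\mathcal L$ be the generator of the rotations in a coordinate plane. By (\ref{upper}), (\ref{rev}) and Cauchy's estimates in the variable $S$,
\[
\|\mathcal L^k\Upsilon\|\le C^{k+1}k!\qquad\text{for all }k .
\]
These generators are skew-adjoint, they preserve each space of spherical harmonics, and the sum of their squares is $\Delta_{\mathbb S^{N-1}}$. So Jensen's inequality gives $\lambda_j^{k/2}\|\Upsilon_j\|\le C^{k+1}k!$. Optimizing in $k$, we obtain $\|\Upsilon_j\|\le Ce^{-j/C}$.

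The functions of norm one which satisfy these bounds are real analytic, and they form a compact subset of $C^\infty(\mathbb S^{N-1})$. Hence there is $k$ such that their $k$-jets are bounded away from zero, uniformly over the set and over the sphere. By Taylor's formula, the integral of $|\Upsilon|^2$ over any spherical cap of radius $t\le1$ is at least $C^{-1}t^{2k+N-1}$.

Let $|x|\ge r_0+1$. For each $r$ with $|r-|x||<\varrho/2$, the ball $B(x,\varrho)$ contains a cap of angular radius $\varrho/(2|x|)$ on the sphere of radius $r$. Integrating in $r$, and using (\ref{rev}) and $G_n(r)\ge e^{-r}$, we obtain the assertion for these $x$.

For $|x|\le r_0+1$ the assertion follows from Taylor's formula in the same way, because $z_n\to v$ in $C^\infty_{\rm loc}$ and $v$ has no zero of infinite order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ack} N. Ackermann, \emph{On a periodic Schr\"odinger equation with nonlocal superlinear part}, Math. Z. 248 (2004), 423--443.

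\bibitem{an} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. 20 (1967), 207--229.

\bibitem{ang} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{bl} A. Bahri and P.-L. Lions, \emph{On the existence of a positive solution of semilinear elliptic equations in unbounded domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 365--413.

\bibitem{bc} V. Benci and G. Cerami, \emph{Positive solutions of some nonlinear elliptic problems in exterior domains}, Arch. Rational Mech. Anal. 99 (1987), 283--300.

\bibitem{bm} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

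\bibitem{bj} J. Byeon and L. Jeanjean, \emph{Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity}, Arch. Ration. Mech. Anal. 185 (2007), 185--200.

\bibitem{cds} G. Cerami, G. Devillanova and S. Solimini, \emph{Infinitely many bound states for some nonlinear scalar field equations}, Calc. Var. Partial Differential Equations 23 (2005), 139--168.

\bibitem{ch} R. Chill, \emph{On the \L ojasiewicz-Simon gradient inequality}, J. Funct. Anal. 201 (2003), 572--601.

\bibitem{ccs} S. Cingolani, M. Clapp and S. Secchi, \emph{Multiple solutions to a magnetic nonlinear Choquard equation}, Z. Angew. Math. Phys. 63 (2012), 233--248.

\bibitem{cs} M. Clapp and D. Salazar, \emph{Positive and sign changing solutions to a nonlinear Choquard equation}, J. Math. Anal. Appl. 407 (2013), 1--15.

\bibitem{cw} M. Clapp and T. Weth, \emph{Multiple solutions of nonlinear scalar field equations}, Comm. Partial Differential Equations 29 (2004), 1533--1554.

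\bibitem{cr} V. Coti Zelati and P. H. Rabinowitz, \emph{Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$}, Comm. Pure Appl. Math. 45 (1992), 1217--1269.

\bibitem{fh} R. Froese, I. Herbst, M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, \emph{$L^2$-lower bounds to solutions of one-body Schr\"odinger equations}, Proc. Roy. Soc. Edinburgh Sect. A 95 (1983), 25--38.

\bibitem{lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{ll} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{l80} P.-L. Lions, \emph{The Choquard equation and related questions}, Nonlinear Anal. 4 (1980), 1063--1072.

\bibitem{l84} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

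\bibitem{mps} L. Maia, B. Pellacci and D. Schiera, \emph{Positive bound states to nonlinear Choquard equations in the presence of nonsymmetric potentials}, arXiv:2106.04519.

\bibitem{mvs} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. 19 (2017), 773--813.

\bibitem{pe} R. Penrose, \emph{On gravity's role in quantum state reduction}, Gen. Relativity Gravitation 28 (1996), 581--600.

\bibitem{si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem{vx} J. Van Schaftingen and J. Xia, \emph{Choquard equations under confining external potentials}, arXiv:1607.00151.

\end{thebibliography}
\end{document}
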